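\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exm}{Example}[section]
\newtheorem*{rem}{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Up}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cl}{\operatorname{cl}}

\title{Structural Markov graph laws with arbitrary support}
\author{Claude}
\date{Autonomous unpublished manuscript}

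\begin{document}
\maketitle

\begin{abstract}
This paper characterises the structurally Markov graph laws without any
condition on their support, both for undirected decomposable graphs and for
Markov equivalence classes of directed acyclic graphs. Byrne and Dawid
[\textit{Ann. Statist.} \textbf{43} (2015) 1647--1681] showed that the laws of
full support form the clique exponential family, and conjectured the same for
every structurally meta Markov support. We show that the conjecture is false in
both settings, and fails even for trees. In its place, we prove that a law is
structurally Markov exactly when it is a product of local weights obeying a
short list of identities; weights in $\{0,1\}$ give the structurally meta Markov
families. On $n$ vertices, the largest dimension of the set of laws with a given
support has order $4^n$ in the undirected case and $n3^n$ in the directed case,
rather than $2^n$. We also determine exactly when the conjecture holds for
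sandwich families and for bounds on clique and separator size.
\end{abstract}

\section{Introduction}

A Bayesian analysis of a graphical model of unknown structure needs a
distribution over graphs, or \emph{graph law}. Building on the hyper Markov
laws of Dawid and Lauritzen (1993), Byrne and Dawid (2015) call a graph law
\emph{structurally Markov} if, given that a pair of vertex sets decomposes the
graph, the subgraphs on the two sets are independent. Their main theorem says
that a law supported on all decomposable graphs has this property if and only if
\begin{equation}\label{eq:exp}
\pi(\G)\propto\exp\{\omega\cdot t(\G)\},
\end{equation}
where $t(\G)$ records the cliques and separators of $\G$. They prove a parallel
theorem for \emph{dagoids}, the Markov equivalence classes of directed acyclic
graphs. Green and Thomas (2018) showed that a weaker independence property
characterises the laws of Bornn and Caron (2011), in which cliques and
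separators have separate parameters.

These theorems assume full support. Both papers note that, in the undirected
case, it is enough for the support to contain, for each clique $C$ of each of
its members, the graph that is complete on $C$ and has no other edges. This
still excludes many natural supports, such as trees, connected graphs, or graphs
required to contain given edges. The support of a structurally Markov law always
has a closure property, termed \emph{structurally meta Markov}. Byrne and Dawid
(2015, Section~6.1) conjectured that their two theorems hold on every such
support, and posed the problem of characterising these supports.

The aim of this paper is to remove the support condition altogether. The
conjecture turns out to be false. For example, on the trees with $n\ge4$
labelled vertices, the structurally Markov laws form a family of dimension
$(n-1)^2(n-2)/2$, whereas the laws \eqref{eq:exp}, which are the edge-factorised
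priors of Meil\u{a} and Jaakkola (2006), have dimension $\binom n2-1$. What is
true for every support is a factorisation into weights that depend on a complete
set and also on the vertex sets attached to it. The number of these weights is
optimal up to a constant factor.

There is a precedent in the Hammersley--Clifford theorem, which can fail without
positivity [Moussouris (1974); see also Geiger, Meek and Sturmfels (2006)].
Chandgotia and Meyerovitch (2016) study that failure by comparing two linear
spaces of cocycles, and we take a similar linear view. Our undirected recursion
uses the join, forget and introduce steps of nice tree decompositions
[Kloks (1994)], and is close to the one with which Kangas, Niinim\"aki and
Koivisto (2014) maximise a decomposable score in time $O(4^n)$.

The paper is organised as follows. Section~\ref{sec:back} fixes notation and
states the results that we quote. Section~\ref{sec:und} gives the undirected
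characterisation and the dimension bounds, and then settles the conjecture for
both of the examples of meta Markov families given by Byrne and Dawid.
Section~\ref{sec:dag} develops the corresponding theory for dagoids.
Section~\ref{sec:disc} discusses posterior updating and what remains open. The
longer proofs are in the Appendix.

\section{Background}\label{sec:back}

Our terminology is that of Lauritzen (1996) and of Byrne and Dawid (2015),
cited below as BD. The vertex set $V$ has $n$ elements. We write $A+x$ for
$A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. The subgraph of $\G$ induced by
$A$ is $\G_A$, and $\G-A=\G_{V\setminus A}$. A probability conditional on a null
event is taken to be $0$.

\subsection{Undirected decomposable graphs}

Let $\UU$ be the set of decomposable (that is, chordal) graphs on $V$, and
$\cl(\G)$ the set of cliques of $\G$. A pair $(A,B)$ with $A\cup B=V$ is a
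\emph{decomposition} of $\G$ if $A\cap B$ is complete and no edge joins
$A\setminus B$ to $B\setminus A$; it is \emph{proper} if $A,B\ne V$. For
$\F\subseteq\UU$, the members having this decomposition form the set $\F(A,B)$.
If $\G,\G'\in\UU(A,B)$, the union $\G_A\otimes\G'_B$ of $\G_A$ and $\G'_B$ is
again in $\UU(A,B)$. The \emph{boundary} of a vertex set consists of its
neighbours outside it, and $\G$ is \emph{collapsible} onto $A$ if each component
of $\G-A$ has a complete boundary.

A law with density $\pi$ is \emph{structurally Markov} if $\G_A$ and $\G_B$ are
independent given $\{\G\in\UU(A,B)\}$, for all $(A,B)$. By BD, Proposition~3.2,
this is equivalent to
\begin{equation}\label{eq:cross}
\pi(\G)\pi(\G')=\pi(\G_A\otimes\G'_B)\,\pi(\G'_A\otimes\G_B),
\qquad \G,\G'\in\UU(A,B).
\end{equation}
A family $\F$ is \emph{structurally meta Markov} if $\G_A\otimes\G'_B\in\F$
whenever $\G,\G'\in\F(A,B)$ (BD, Theorem~3.5). Equivalently, its indicator
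function satisfies \eqref{eq:cross}. All families are assumed nonempty.

The \emph{clique vector} $t(\G)$ is indexed by the subsets of $V$. It equals $1$
at a clique, minus the multiplicity at a separator, and $0$ elsewhere. Its
entries sum to $1$, and for a decomposition $(A,B)$ (BD, Lemma~3.12),
\begin{equation}\label{eq:t}
t(\G)=t(\G_A)+t(\G_B)-t(\G_{A\cap B}).
\end{equation}

\subsection{Dagoids}

An edge $u\to v$ of a directed acyclic graph (DAG) is \emph{covered} if
$\pa(v)=\pa(u)+u$. Two DAGs belong to the same dagoid if and only if they are
linked by a sequence of reversals of covered edges [Chickering (1995),
Theorem~2].

If $A$ is ancestral in a DAG $\G$ and $\Hh$ is a DAG on $A$, then
$\Hh\ltimes\G$ is the result of replacing $\G_A$ by $\Hh$. Its dagoid depends
only on the dagoids of $\Hh$ and $\G$ (BD, Lemma~5.2), so $\ltimes$ is defined
for dagoids too. A set $A$ is \emph{ancestral} in a dagoid $\D$ if it is
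ancestral in some $\G\in\D$. The dagoid $\D_A$ of $\G_A$ is then well defined,
as is the \emph{remainder} $\D_{V|A}$, obtained by inserting a complete DAG on
$A$.

A law on dagoids is \emph{structurally Markov} if $\D_A$ and $\D_{V|A}$ are
independent given that $A$ is ancestral, for all $A$. Equivalently (BD,
Proposition~5.4),
\begin{equation}\label{eq:dcross}
\pi(\D)\pi(\D')=\pi(\D_A\ltimes\D')\,\pi(\D'_A\ltimes\D)
\end{equation}
whenever $A$ is ancestral in both $\D$ and $\D'$. A family is
\emph{structurally meta Markov} if it is closed under these insertions.

For dagoids, $t(\D)$ denotes the d-clique vector of BD. We need only that its
coordinates span the same space of functions as those of the characteristic
imset $c(\D)$, which is given as follows [Hemmecke, Lindner and Studen\'y
(2012); BD, Lemma~5.6]. Take any $\G\in\D$ and any compatible ordering. Then
$c_\varnothing=1$, and if $v$ is the last vertex of $J$, then $c_J(\D)$ is $1$
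when $J-v\subseteq\pa(v)$ and $0$ otherwise.

\subsection{Log densities}

Let $\F$ be a structurally meta Markov family of either kind. Write
$\Lambda(\F)$ for the linear space of functions $f:\F\to\mathbb{R}$ such that
$e^f$ satisfies \eqref{eq:cross} or \eqref{eq:dcross} on $\F$. The structurally
Markov laws with support $\F$ are the laws $\pi\propto e^f$ with
$f\in\Lambda(\F)$. The functions $\omega\cdot t$ form a subspace
$\Lambda_0(\F)$, which contains the constants. The two families of laws have
dimensions
\[
d(\F)=\dim\Lambda(\F)-1,\qquad d_0(\F)=\dim\Lambda_0(\F)-1<2^n .
\]
The conjecture of BD is that $d(\F)=d_0(\F)$ for every $\F$.

\section{Undirected structural Markov laws}\label{sec:und}

\subsection{Coherent weights}

A \emph{block} is an ordered pair $(S,R)$ of disjoint subsets of $V$, and its
\emph{size} is $|S|+2|R|$. A \emph{graph on the block} is a decomposable graph
on $S\cup R$ in which $S$ is complete. We shall take such a graph apart by
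splitting $R$, by moving a vertex from $R$ to $S$, or by discarding a vertex of
$S$. Each step carries a weight.

\begin{dfn}
A \emph{system of weights} consists of nonnegative numbers
$\alpha_S(R,R')=\alpha_S(R',R)$, $\beta_S(R,x)$ and $\gamma_S(R,y)$, indexed by
disjoint sets $S,R,R'$ with $R,R'\neq\varnothing$, and by $x\in R$ and $y\in S$.
Put $\alpha_S(R,\varnothing)=\alpha_S(\varnothing,R)=1$. The system is
\emph{coherent} if
\begin{align}
\alpha_S(R,R')\,\alpha_S(R\cup R',R'')&=\alpha_S(R',R'')\,\alpha_S(R,R'\cup R''),\tag{C1}\\
\beta_S(R,x)\,\beta_{S+x}(R-x,x')&=\beta_S(R,x')\,\beta_{S+x'}(R-x',x),\tag{C2}\\
\gamma_S(R,y)\,\gamma_{S-y}(R,y')&=\gamma_S(R,y')\,\gamma_{S-y'}(R,y),\tag{C3}\\
\alpha_S(R,R')\,\beta_S(R,x)&=\beta_S(R\cup R',x)\,\alpha_{S+x}(R-x,R')\,\gamma_{S+x}(R',x),\tag{C4}\\
\alpha_S(R,R')\,\gamma_S(R,y)\,\gamma_S(R',y)&=\gamma_S(R\cup R',y)\,\alpha_{S-y}(R,R'),\tag{C5}
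\end{align}
for all disjoint $S,R,R',R''$ with $R,R',R''$ nonempty, all distinct
$x,x'\in R$ and all distinct $y,y'\in S$. In each identity only the symbols that
appear in it are quantified.
\end{dfn}

We need a standard property of chordal graphs.

\begin{lem}\label{lem:common}
Let $\Hh$ be a graph on the block $(S,R)$. Suppose that $\Hh_R$ is nonempty and
connected, and that every vertex of $S$ has a neighbour in $R$. Then the
vertices of $R$ adjacent to all of $S$ form a nonempty connected set.
\end{lem}

\begin{proof}
A vertex lying off a chordless path and adjacent to both its ends is adjacent to
the whole path, since otherwise there is a chordless cycle of length at least
$4$. Applied to shortest paths in $\Hh_R$, this gives connectedness.

Now choose $x\in R$ with as many neighbours in $S$ as possible, and suppose that
$y\in S$ is not among them. Take a shortest path $x,\dots,x',y$ from $x$ to $y$
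in $\Hh_{R+y}$. Each neighbour of $x$ in $S$ is adjacent to both ends, and hence
to $x'$. So $x'$ has more neighbours in $S$ than $x$, a contradiction.
\end{proof}

\begin{prp}\label{prp:gen}
Given coherent weights, there are unique functions $q_{S,R}$, defined for the
graphs on each block $(S,R)$, such that $q_{S,\varnothing}=1$ and the following
rules hold. In each rule, $\Hh$ is restricted to the relevant block.
\begin{enumerate}
\item[(R1)] If $R$ is the disjoint union of $R_1$ and $R_2$, and no edge joins
them, then\\ $q_{S,R}(\Hh)=\alpha_S(R_1,R_2)\,q_{S,R_1}(\Hh)\,q_{S,R_2}(\Hh)$.
\item[(R2)] If $x\in R$ is adjacent to all of $S$, then
$q_{S,R}(\Hh)=\beta_S(R,x)\,q_{S+x,R-x}(\Hh)$.
\item[(R3)] If $R\neq\varnothing$ and $y\in S$ has no neighbour in $R$, then
$q_{S,R}(\Hh)=\gamma_S(R,y)\,q_{S-y,R}(\Hh)$.
\end{enumerate}
\end{prp}

\begin{proof}
We use induction on the size of the block. Rule (R1) is trivial if a part is
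empty, and otherwise each rule refers only to smaller blocks. So for
$R\ne\varnothing$ we must show that some rule applies, and that all applicable
rules give the same value. We omit the argument $\Hh$.

Suppose first that $\Hh_R$ is disconnected. By (C1), the operation
\[
(a,R_1)*(b,R_2)=\bigl(ab\,\alpha_S(R_1,R_2),\,R_1\cup R_2\bigr)
\]
is commutative and associative on disjoint sets. By induction, every use of (R1)
gives the $*$-product of the pairs $(q_{S,K},K)$ over the components $K$ of
$\Hh_R$, so these uses agree. Fix such a split into nonempty parts. If (R2)
applies to $x$, say with $x\in R_1$, then by induction and (C4) it gives
\[
\beta_S(R,x)\,\alpha_{S+x}(R_1-x,R_2)\,\gamma_{S+x}(R_2,x)\,q_{S+x,R_1-x}\,q_{S,R_2}
=\alpha_S(R_1,R_2)\,q_{S,R_1}\,q_{S,R_2}.
\]
If (R3) applies to $y$, then by induction and (C5) it gives
\[
\gamma_S(R,y)\,\alpha_{S-y}(R_1,R_2)\,q_{S-y,R_1}\,q_{S-y,R_2}
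=\alpha_S(R_1,R_2)\,q_{S,R_1}\,q_{S,R_2}.
\]

Suppose next that $\Hh_R$ is connected. If some $y\in S$ has no neighbour in
$R$, then only (R3) applies, and any two choices of $y$ agree by (C3). Otherwise
only (R2) applies, and by Lemma~\ref{lem:common} the possible choices of $x$
form a nonempty connected set. Adjacent choices agree by (C2), so all of them
agree.
\end{proof}

We say that the weights \emph{generate} the function $q_{\varnothing,V}$ on
$\UU$. The main result of this section makes no assumption on the support.

\begin{thm}\label{thm:main}
A graph law on $\UU$ is structurally Markov if and only if its density is
proportional to a function generated by coherent weights. In that case the
density itself is generated by the following conditional probabilities, where
$E(S,R)$ is the event that $(S\cup R,V\setminus R)$ is a decomposition:
\begin{equation}\label{eq:canon}
\begin{aligned}
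\alpha_S(R,R')&=\PP\{\text{no edge joins $R$ to $R'$}\mid E(S,R\cup R')\},\\
\beta_S(R,x)&=\PP\{\text{$x$ is adjacent to all of $S$}\mid E(S,R)\},\\
\gamma_S(R,y)&=\PP\{\text{$y$ has no neighbour in $R$}\mid E(S,R)\}.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

This also characterises the possible supports.

\begin{cor}\label{cor:meta}
A family $\F\subseteq\UU$ is structurally meta Markov if and only if its
indicator function is generated by coherent weights with values in $\{0,1\}$.
\end{cor}

\begin{proof}
The family is meta Markov exactly when the uniform law on it is structurally
Markov. Replacing each positive weight of that law by $1$ preserves (C1)--(C5),
and replaces the generated function by the indicator of its support. The
converse is immediate from Theorem~\ref{thm:main}.
\end{proof}

\begin{exm}\label{ex:exp}
The weights $\alpha=\gamma=1$ and $\beta_S(R,x)=\exp(\omega_{S+x}-\omega_S)$ are
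coherent. By \eqref{eq:t}, they give
$q_{S,R}(\Hh)=\exp\{\omega\cdot t(\Hh)-\omega_S\}$. Thus the laws \eqref{eq:exp}
come from weights that ignore $R$.
\end{exm}

\subsection{Dimension}

The dependence on $R$ raises the number of parameters from about $2^n$ to about
$4^n$. This increase cannot be avoided.

\begin{thm}\label{thm:dim}
For $n\ge7$, the maximum over structurally meta Markov families
$\F\subseteq\UU$ satisfies
\[
4^{n-7}-1\le\max_\F d(\F)\le\tfrac12\,4^n+2n\,3^{n-1}.
\]
The number of such families is $2^{\Theta(4^n)}$.
\end{thm}

\begin{proof}
There are at most $N=\frac12 4^n+2n3^{n-1}$ weights. For each $\G\in\F$, fix one
way of evaluating $q_{\varnothing,V}(\G)$ by the rules, and count how often each
weight is used. If $\pi$ is structurally Markov with support $\F$, the weights
so used are positive, and $\log\pi$ is a linear combination of these $N$
counting statistics. Hence $d(\F)\le N$. By Corollary~\ref{cor:meta} there are
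at most $2^N$ families.

Call $\F$ \emph{rigid} if, for each $(A,B)$, the members of $\F(A,B)$ all agree
on $A$ or all agree on $B$. The two products in \eqref{eq:cross} are then $\G$
and $\G'$ themselves. So every subfamily of $\F$ is meta Markov, every law on
$\F$ is structurally Markov, and $d(\F)=|\F|-1$. It remains to construct a rigid
family with $4^{n-7}$ members.

Fix vertices $z,x_1,x_2,x_3,y_1,y_2,y_3$, and divide the others into four
labelled, possibly empty, parts $W_0,\dots,W_3$. Put $C=W_0+z$, and let $\G$ be
the union of the complete graphs on
\[
C+x_i,\qquad\{x_i,y_i\},\qquad W_i+y_i\qquad(i=1,2,3).
\]
This gives $4^{n-7}$ distinct decomposable graphs. Let $(A,B)$ be a
decomposition of one of them, and $S=A\cap B$. We show that $(A,B)$ alone
determines one of the two sides and the graph on it. If the decomposition is not
proper, one side is complete, so assume that it is proper.

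If $y_i\in S$, then $S=\{x_i,y_i\}$ or $S\subseteq W_i+y_i$. The components of
$\G-S$ are $W_i\setminus S$ and one containing $z$. If $A$ is the side without
$z$, then $\G_A$ is the union of the complete graphs on $S$ and $A-x_i$.

If $S$ contains no $y_i$, then since it disconnects $\G$, either $S=C$ or
$x_i\in S\subseteq C+x_i$ for some $i$. Every component of $\G-S$ now contains
one of $y_1,y_2,y_3$. One side, say $A$, contains exactly one of them, say
$y_j$, so $A\setminus B$ is a single component. This component is $W_j+y_j$ if
$x_j\in S$. If $x_j\notin S$, it is $W_j+x_j+y_j$, and
$C=S\setminus\{x_1,x_2,x_3\}$. Hence $\G_A$ is the union of the complete graphs
on $S$, on $\{x_j,y_j\}$, on $(A\setminus B)-x_j$ and, if $x_j\notin S$, on
$(S\setminus\{x_1,x_2,x_3\})+x_j$.
\end{proof}

Since $d_0(\F)<2^n$, this disproves the conjecture. The families just
constructed are artificial, however, so we turn to the two examples given by BD.

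\subsection{Sandwich families}

Example~3.2 of BD consists of the decomposable graphs lying between two given
decomposable graphs. Here the conjecture is true. Indeed, the two bounds need
not be decomposable, and clique size may be limited as well.

\begin{thm}\label{thm:sand}
Let $\Lo$ be any graph on $V$, and $\mathfrak{K}$ any collection of subsets of
$V$ closed under taking subsets. Let $\F$ consist of the $\G\in\UU$ that contain
$\Lo$ and have all their cliques in $\mathfrak{K}$. Then $\F$ is structurally
meta Markov, and a law with support $\F$ is structurally Markov if and only if
it has the form \eqref{eq:exp}.
\end{thm}

\begin{proof}
Both conditions defining $\F$ are preserved by $\otimes$. Let $f\in\Lambda(\F)$.
We adapt the argument of BD, replacing their isolated vertices by fixed
reference graphs.

Write $\partial R$ for the boundary of $R$ in $\Lo$. For each $R$ such that
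$\partial R$ is complete in some member of $\F$, fix one such member, and let
$\Hh^R$ be its restriction to $R\cup\partial R$. Suppose that $\G\in\F$ is
collapsible onto $A$. Each component $R$ of $\Lo-A$ lies in a component of
$\G-A$, so $\partial R$ is complete in $\G$. Let $\G^{[A]}$ be the union of
$\G_A$ and these graphs $\Hh^R$. It contains $\Lo$ and is formed by gluing along
complete sets, so it lies in $\F$. If $A$ is complete, then $\G^{[A]}$ depends
only on $A$, and we put $\omega_A=f(\G^{[A]})$.

We show by induction on $|A|$ that $f(\G^{[A]})=\omega\cdot t(\G_A)$; the case
$A=V$ is the theorem. This is clear if $A$ is complete. Otherwise take a proper
decomposition $(A_1,A_2)$ of $\G_A$, with $S=A_1\cap A_2$. Assign each component
of $\G-A$ to a side containing its boundary. This gives a decomposition
$(B_1,B_2)$ of $\G$ with $B_i\cap A=A_i$ and $B_1\cap B_2=S$, and shows that
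$\G$ is collapsible onto $A_1$, $A_2$ and $S$.

For $A'\in\{A,A_1,A_2,S\}$, each component of $\Lo-A'$ lies in $B_1\setminus S$
or in $B_2\setminus S$. So $\G^{[A']}\in\F(B_1,B_2)$, and its restriction to
$B_i$ depends only on $A'\cap B_i$. Therefore
\[
\G^{[A_1]}=\G^{[A]}_{B_1}\otimes\G^{[S]}_{B_2},\qquad
\G^{[A_2]}=\G^{[S]}_{B_1}\otimes\G^{[A]}_{B_2}.
\]
By \eqref{eq:cross}, $f(\G^{[A]})=f(\G^{[A_1]})+f(\G^{[A_2]})-\omega_S$, and
\eqref{eq:t} completes the induction.
\end{proof}

\subsection{Bounded cliques and separators}

For $0\le m<k\le n$, let $\F_{m,k}$ be the set of decomposable graphs whose
separators have at least $m$ vertices and whose cliques have at most $k$. This
is Example~3.1 of BD. Thus $\F_{1,n}$ is the set of connected decomposable
graphs, $\F_{1,2}$ the set of trees, and $\F_{m,m+1}$ the set of $m$-trees.

Let $C$ be a clique of an $m$-tree $\G$, so that $|C|=m+1$. For $x\notin C$, let
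$\sigma_\G(C,x)$ be the boundary of the component of $\G-C$ containing $x$. It
is not all of $C$, by Lemma~\ref{lem:common}. It therefore disconnects $\G$, and
so has exactly $m$ elements. It is the face of $C$ that points towards $x$.

\begin{thm}\label{thm:mk}
\leavevmode
\begin{enumerate}
\item[(i)] If $m=0$ or $k\ge m+2$, a law with support $\F_{m,k}$ is structurally
Markov if and only if it has the form \eqref{eq:exp}.
\item[(ii)] If $m\ge1$ and $n\ge m+2$, a law with support $\F_{m,m+1}$ is
structurally Markov if and only if, for some real arrays $\omega$ and $g$,
\begin{equation}\label{eq:mtree}
\pi(\G)\propto\exp\Bigl\{\omega\cdot t(\G)+
\sum_{C\in\cl(\G)}\sum_{x\notin C}g\bigl(x,C,\sigma_\G(C,x)\bigr)\Bigr\}.
\end{equation}
Moreover,
\[
d=m(n-m-2)\binom n{m+1}+\binom nm-1,\qquad
d_0=\binom n{m+1}+\binom nm-n-1 .
\]
\end{enumerate}
Consequently the conjecture fails for $\F_{m,k}$ exactly when $m\ge1$, $k=m+1$
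and $n\ge m+3$.
\end{thm}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{exm}
On trees with $n\ge4$, let $\pi$ be proportional to $2$ if $\{1,2\}$ is an edge
and vertex $3$ is nearer to $1$ than to $2$, and to $1$ otherwise. This is
\eqref{eq:mtree} with one nonzero entry of $g$, so it is structurally Markov.
Consider the trees
\[
T_1=\{13,12,14\},\quad T_2=\{23,12,14\},\quad
T_3=\{13,24,14\},\quad T_4=\{23,24,14\},
\]
with any further vertices joined to $1$. Then $t(T_1)+t(T_4)=t(T_2)+t(T_3)$, but
$\pi(T_1)\pi(T_4)=2\pi(T_2)\pi(T_3)$. So $\pi$ is not of the form
\eqref{eq:exp}.
\end{exm}

\begin{rem}
On trees, no set is both a clique and a separator, so separate parameters for
the two give nothing new. The example therefore also shows that the theorem of
Green and Thomas (2018) does not extend to all meta Markov supports.
\end{rem}

\section{Dagoid structural Markov laws}\label{sec:dag}

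\subsection{Coherent weights}

In the directed case one kind of weight suffices.

\begin{dfn}
Nonnegative numbers $\phi_A(v,P)$, indexed by $P\subseteq A\subseteq V$ and
$v\notin A$, are \emph{coherent} if, for all distinct $u,v\notin A$ and all
$P,Q\subseteq A$,
\begin{align}
\phi_A(u,P)\,\phi_{A+u}(v,Q)&=\phi_A(v,Q)\,\phi_{A+v}(u,P),\tag{D1}\\
\phi_A(u,P)\,\phi_{A+u}(v,P+u)&=\phi_A(v,P)\,\phi_{A+v}(u,P+v).\tag{D2}
\end{align}
They \emph{generate} the function
\begin{equation}\label{eq:dgen}
q(\D)=\prod_{v\in V}\phi_{\pr(v)}\bigl(v,\pa(v)\bigr),
\end{equation}
computed from any $\G\in\D$ and any compatible ordering, where $\pr(v)$ is the
set of predecessors of $v$.
\end{dfn}

The product is well defined. Any two compatible orderings of $\G$ are linked by
transpositions of consecutive nonadjacent vertices, which preserve it by (D1).
If $u\to v$ is covered, some compatible ordering has $v$ immediately after $u$,
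and reversing the edge then preserves the product by (D2).

\begin{thm}\label{thm:dmain}
A law on dagoids is structurally Markov if and only if its density is
proportional to a function generated by coherent weights. A family of dagoids is
structurally meta Markov if and only if its indicator is generated by coherent
weights with values in $\{0,1\}$.
\end{thm}

\begin{proof}
Let $A$ be ancestral in $\G$, and order $A$ first. Then \eqref{eq:dgen} is a
function of $\G_A$ times a function of the parent sets of the vertices outside
$A$. This gives \eqref{eq:dcross}.

Conversely, let the law be structurally Markov. Write $E(A)$ for the event that
$A$ is ancestral, and put $q_A(\K)=\PP\{\D_A=\K\mid E(A)\}$. Let $N(A,v,P)$ be
the event that $\D$ has a member in which $A$ and $A+v$ are ancestral and
$\pa(v)=P$. Define
\[
\phi_A(v,P)=\PP\{N(A,v,P)\mid E(A+v)\}.
\]
Inserting any DAG on $A$ into a member witnessing $N(A,v,P)$ gives another
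witness. So $N(A,v,P)$ is a subset of $E(A)$ determined by $\D_{V|A}$.

For a dagoid $\K$ on $A$, let $\K(v,P)$ be the dagoid obtained by adding a sink
$v$ with parents $P$ to a member of $\K$. It is well defined by BD, Lemma~5.2.
By the same lemma, applied to an insertion on $A+v$,
\[
N(A,v,P)\cap\{\D_A=\K\}=E(A+v)\cap\{\D_{A+v}=\K(v,P)\}.
\]
The structural Markov property at $A$ now gives
\begin{equation}\label{eq:step}
q_{A+v}\bigl(\K(v,P)\bigr)=\phi_A(v,P)\,q_A(\K),
\end{equation}
with both sides zero if $E(A)$ or $E(A+v)$ is null. Since $q_\varnothing=1$ and
$q_V=\pi$, iterating shows that $\pi$ is given by \eqref{eq:dgen}.

If $E(A)$ is null, then $\phi_A=0$ and (D1) and (D2) hold trivially. Otherwise
choose $\K$ with $q_A(\K)>0$, and apply \eqref{eq:step} twice to each side of
\[
\K(u,P)(v,Q)=\K(v,Q)(u,P),\qquad \K(u,P)(v,P+u)=\K(v,P)(u,P+v).
\]
This gives (D1) and (D2). The statement about families follows as in
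Corollary~\ref{cor:meta}.
\end{proof}

\subsection{Dimension}

\begin{thm}\label{thm:ddim}
The maximum over structurally meta Markov families of dagoids satisfies
\[
\bigl(\tfrac1{54}-o(1)\bigr)\,n3^n\le\max_\F d(\F)\le\tfrac13\,n3^n .
\]
\end{thm}

\begin{proof}
There are $n3^{n-1}$ weights, so the upper bound follows as in
Theorem~\ref{thm:dim}.

For the lower bound, fix $u,w\in V$ and let $W=V\setminus\{u,w\}$. Choose
$v\in W$, a nonempty set $X\subseteq W-v$ of even size, and $P\subsetneq X$.
Form the DAG in which the vertices of $X$ have no parents,
\[
\pa(u)=X,\qquad\pa(v)=P+u,\qquad\pa(w)=X+u+v,
\]
and each remaining vertex has the single parent $w$. No edge is covered, so each
of these DAGs is the only member of its dagoid. Their number is
\[
(n-2)\Bigl\{\tfrac12\bigl(3^{n-3}+(-1)^{n-3}\bigr)-2^{n-4}\Bigr\}\sim\tfrac1{54}\,n3^n .
\]

Let $A$ be ancestral in one of them. If $u\notin A$, then $\D_A$ has no edges.
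If $w\in A$, every vertex outside $A$ has parent set $\{w\}$. Otherwise $A$ is
$X+u$ or $X+u+v$, according as $|A|$ is odd or even. In the odd case $\D_A$
consists of the edges from $A-u$ to $u$. In the even case $\pa(w)=A$, and every
other vertex outside $A$ has parent set $\{w\}$. So $A$ alone determines $\D_A$
or $\D_{V|A}$. As for a rigid family of undirected graphs, the family is meta
Markov and every law on it is structurally Markov.
\end{proof}

\subsection{Sandwich families}

For undirected graphs $\Lo\subseteq\Up$ on $V$, let $\F[\Lo,\Up]$ be the set of
dagoids whose skeleton lies between $\Lo$ and $\Up$. It is closed under
insertion. In contrast with Theorem~\ref{thm:sand}, the conjecture can fail
here, and the extent of the failure depends only on $\Lo$.

\begin{thm}\label{thm:dsand}
For $J\subseteq V$, let $r_J$ be the number of components with at least two
vertices in the complement of $\Lo_J$. Then, for $\F=\F[\Lo,\Up]$,
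\[
d(\F)-d_0(\F)=\sum_{J\subseteq V}\max(r_J-1,0).
\]
In particular, every structurally Markov law with support $\F$ has the form
$\pi\propto\exp(\omega\cdot t)$ if and only if $\Lo$ has no chordless $4$-cycle.
\end{thm}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

Taking $\Lo$ without edges and $\Up$ complete recovers the dagoid theorem of BD.

\begin{exm}
Let $\Lo=\Up$ be the cycle $1,2,3,4$. There are six dagoids, with collider sets
$\{1\},\{2\},\{3\},\{4\},\{1,3\}$ and $\{2,4\}$. Here $d_0=4$ and $d=5$. So
every law on them is structurally Markov, while the exponential family obeys the
constraint $\pi_1\pi_3\pi_{24}=\pi_2\pi_4\pi_{13}$.
\end{exm}

\section{Discussion}\label{sec:disc}

For an arbitrary support, the structural Markov property is equivalent to a
factorisation into coherent weights. The exponential form \eqref{eq:exp} is an
additional conclusion, which holds for some natural supports and fails for
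others. Even when it fails, the number of parameters is only singly exponential
in $n$.

\subsection{Posterior updating}

The product of two coherent systems is coherent, and generates the product of
the two functions. Under sampling from a compatible family, the likelihood is
$\prod_Ap_A^{t_A}$, where $p_A$ is the marginal density of the data on $A$ (BD,
Sections~3 and~5); we assume these densities positive. By Example~\ref{ex:exp},
the posterior is obtained by multiplying $\beta_S(R,x)$ by $p_{S+x}/p_S$ and
leaving $\alpha$ and $\gamma$ unchanged. For dagoids, $\phi_A(v,P)$ is
multiplied by $p_{P+v}/p_P$. Updating is therefore local on every support.

\subsection{Open questions}

Coherent weights are constrained, so Theorems~\ref{thm:main} and~\ref{thm:dmain}
do not give a free parametrisation. For a given family, $d(\F)=d_0(\F)$ can be
tested by linear algebra, but we have a combinatorial criterion only for the
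families in Theorems~\ref{thm:sand}, \ref{thm:mk} and~\ref{thm:dsand}. We have
also not determined the best constants in Theorems~\ref{thm:dim}
and~\ref{thm:ddim}.

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Coherent weights give a structurally Markov law.} Let $\G\in\UU(A,B)$, and
put $S_0=A\cap B$ and $R_0=A\setminus B$. We may assume $R_0\ne\varnothing$. It
suffices to show that
\begin{equation}\label{eq:split}
q_{\varnothing,V}(\G)=q_{S_0,R_0}(\G_A)\,r(\G_B)
\end{equation}
for some function $r$, since this implies \eqref{eq:cross}.

Let $\G^*$ be $\G$ with $A$ made complete. It is decomposable and is determined
by $\G_B$. Call a block $(S,R)$ \emph{central} if $S$ is a complete subset of $B$
and $A\subseteq S\cup R$; in particular $R_0\subseteq R$. The block
$(\varnothing,V)$ is central. For a central block other than $(S_0,R_0)$, we
choose a rule by looking only at $\G^*$.
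\begin{enumerate}
\item[(a)] If $\G^*_R$ is disconnected, use (R1), with $R_1$ the component
containing $A\cap R$. Then $(S,R_1)$ is central, and $S\cup R_2\subseteq B$.
\item[(b)] Otherwise, if some $y\in S$ has no neighbour in $R$ in $\G^*$, use
(R3). As $R_0\subseteq R$, we have $y\notin A$, so $(S-y,R)$ is central.
\item[(c)] Otherwise, by Lemma~\ref{lem:common}, some $x\in R$ is adjacent in
$\G^*$ to all of $S$. We claim that $x$ can be taken in $B$. If not, then
$x\in R_0$, and so $S\subseteq S_0$. A vertex of $S_0\setminus S$ would be a
valid choice in $B$, so $S=S_0$. Then $R_0$ has no neighbour in
$R\setminus R_0$, and connectedness gives $R=R_0$, which was excluded. Use (R2)
with $x\in B$; the block $(S+x,R-x)$ is central.
\end{enumerate}
Each rule chosen is valid for $\G$, because $\G\subseteq\G^*$ and
$\G_B=\G^*_B$. It expresses $q_{S,R}(\G)$ as the value on a smaller central block
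times a factor determined by $\G_B$. The process must end at $(S_0,R_0)$, which
proves \eqref{eq:split}.

\emph{A structurally Markov law has coherent weights.} Define the weights by
\eqref{eq:canon}, and for $R\neq\varnothing$ put
$q_{S,R}(\Hh)=\PP\{\G_{S\cup R}=\Hh\mid E(S,R)\}$. Put $q_{S,\varnothing}=1$.
Then $q_{\varnothing,V}=\pi$.

Let $(S',R')$ be a block with $R'\subseteq R$ and $S'\cup R'\subseteq S\cup R$,
and write $E=E(S,R)$ and $E'=E(S',R')$. On $E'$, every edge meeting $R'$ lies
within $S\cup R$, so the occurrence of $E$ is determined by $\G-R'$. Let $M$ be
an event determined by $\G_{S'\cup R'}$, and $N$ one determined by $\G-R'$. The
structural Markov property gives
\begin{equation}\label{eq:chain}
\PP(M\cap N\cap E'\mid E)=\PP(M\mid E')\,\PP(N\cap E'\mid E).
\end{equation}
This also holds if $E$ or $E'$ is null, when both sides vanish.

On $E(S,R)$ we have the following equivalences.
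\begin{itemize}
\item If $R$ is split into $R_1$ and $R_2$, then no edge joins them if and only
if $E(S,R_1)$ occurs, and also if and only if $E(S,R_2)$ occurs.
\item A vertex $x\in R$ is adjacent to all of $S$ if and only if $E(S+x,R-x)$
occurs.
\item A vertex $y\in S$ has no neighbour in $R$ if and only if $E(S-y,R)$
occurs.
\end{itemize}
So each weight has the form $\PP(E'\mid E)$. Let $M$ be the event that $\G$
agrees with $\Hh$ on the smaller block. Then one use of \eqref{eq:chain} gives
(R2) or (R3), and (R2) is immediate when $R=\{x\}$. Two uses, with $(S,R_1)$ and
then $(S,R_2)$, give (R1).

In the same way, repeated use of \eqref{eq:chain} shows that the two sides of
each coherence identity both equal the following conditional probability.
\begin{center}
\begin{tabular}{lll}
 & Event & Given\\ \hline
(C1) & no edge joins two of $R,R',R''$ & $E(S,R\cup R'\cup R'')$\\
(C2) & $S+x+x'$ is complete & $E(S,R)$\\
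(C3) & neither $y$ nor $y'$ has a neighbour in $R$ & $E(S,R)$\\
(C4) & no edge joins $R$ to $R'$, and $S+x$ is complete & $E(S,R\cup R')$\\
(C5) & no edge joins $R$ to $R'$, or $y$ to $R\cup R'$ & $E(S,R\cup R')$
\end{tabular}
\end{center}
For instance, the left side of (C4) arises by passing to the block $(S,R)$. The
right side arises by passing to $(S+x,(R\cup R')-x)$ and then to $(S+x,R')$,
where one requires that $x$ have no neighbour in $R'$. Hence the weights are
coherent, and they generate $\pi$ by the uniqueness in
Proposition~\ref{prp:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mk}]
The case $m=0$ is contained in Theorem~\ref{thm:sand}. Let $m\ge1$ and
$\F=\F_{m,k}$.

Call a decomposable graph on a subset of $V$ \emph{admissible} if it has at least
$m$ vertices, has no clique of size above $k$, and cannot be disconnected by
deleting fewer than $m$ vertices. The admissible graphs on $V$ are the members of
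$\F$. Write $\Hh+(x,S)$ for $\Hh$ with a new vertex $x$ joined to a complete set
$S$. If $\Hh$ is admissible and $m\le|S|<k$, then $\Hh+(x,S)$ is admissible.
Conversely, if $x$ is a simplicial vertex of $\G\in\F$, with neighbourhood $S$,
then $m\le|S|<k$ and $\G-x$ is admissible. For an $m$-set $T$, let $\B_T\in\F$ be
the graph in which $T$ is complete and each other vertex is joined just to $T$.
Two $m$-sets are \emph{adjacent} if their union has $m+1$ elements.

\emph{Step 1: increments.} Let $f\in\Lambda(\F)$. For $S,S'\subseteq V-x$ with
sizes in $[m,k-1]$ and $|S\cup S'|\le k$, put
\[
a_x(S,S')=f\bigl(\Hh+(x,S')\bigr)-f\bigl(\Hh+(x,S)\bigr),
\]
where $\Hh$ is an admissible graph on $V-x$ in which $S\cup S'$ is complete. Such
an $\Hh$ exists, since the other vertices can be attached to an $m$-subset of
$S$. The value does not depend on $\Hh$, by \eqref{eq:cross} for the
decomposition $((S\cup S')+x,\,V-x)$. Using a common $\Hh$, we obtain
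\begin{equation}\label{eq:coc}
a_x(S,S')+a_x(S',S'')=a_x(S,S'')\qquad\text{if }|S\cup S'\cup S''|\le k .
\end{equation}
By \eqref{eq:t}, the increments of $\omega\cdot t$ are $b_x(S')-b_x(S)$, with
$b_x(S)=\omega_{S+x}-\omega_S$.

\emph{Step 2: if all increments vanish, then $f$ is constant.} In an admissible
graph, any two complete sets of size at least $m$ are linked by a chain of
complete $m$-sets, with consecutive terms in a common clique; this is seen by
following a junction tree. So $f$ is unchanged when a simplicial vertex is
detached and joined to any complete $m$-set of the remaining graph.

Let $T$ be a complete $m$-set of $\G\in\F$. An incomplete chordal graph has two
nonadjacent simplicial vertices [Dirac (1961)]. So $V\setminus T$ can be ordered
with each vertex simplicial once the earlier ones are deleted. Moving these
vertices to $T$ in turn gives $f(\G)=f(\B_T)$. Every $m$-set $T'$ adjacent to $T$
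is complete in $\B_T$, so $f(\B_T)=f(\B_{T'})$. Hence $f$ is constant.

\emph{Step 3: if $k\ge m+2$, then $a_x(S,S')=b_x(S')-b_x(S)$ for some function
$b_x$.} We drop the index $x$. First we construct $b$ on the $m$-subsets of a set
$W\subseteq V-x$, so that the identity holds for adjacent pairs. This is trivial
if $|W|=m$. To add an element $w$ to $W$, put
\[
b(U+w)=b(U+u)+a(U+u,U+w)
\]
for each $(m-1)$-set $U\subseteq W$, where $u\in W\setminus U$. By
\eqref{eq:coc} within $U+u+u'+w$, a set of size $m+2\le k$, the value is the same
for any other choice $u'$. This deals with the adjacent pairs in which exactly
one set contains $w$. For adjacent sets $U+w$ and $U'+w$, apply \eqref{eq:coc}
with the intermediate $m$-set $U\cup U'$. By induction we reach $W=V-x$.

If $T,T'$ are $m$-sets with $|T\cup T'|\le k$, a chain of adjacent sets within
$T\cup T'$ and \eqref{eq:coc} give $a(T,T')=b(T')-b(T)$. For larger $S$, put
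$b(S)=b(T)+a(T,S)$ with $T$ an $m$-subset of $S$. The identity for all pairs then
follows from \eqref{eq:coc} within $S\cup S'$.

\emph{Step 4: proof of (i).} For $m\le|C|\le k$, let $\G$ be complete on $C$,
with each $z\notin C$ joined just to some $m$-set $T_z\subseteq C$. Put
\[
\omega_C=f(\G)-\sum_{z\notin C}b_z(T_z).
\]
By Step~3, this does not depend on the sets $T_z$. Let $x\notin S$ and
$m\le|S|<k$, and compute $\omega_S$ and $\omega_{S+x}$ with every $T_z$ equal to
one set $T\subseteq S$. The two graphs differ only in whether $x$ is joined to
$T$ or to $S$. So
\[
\omega_{S+x}-\omega_S=a_x(T,S)+b_x(T)=b_x(S).
\]
Thus $f-\omega\cdot t$ has zero increments, and is constant by Step~2.

\emph{Step 5: the laws \eqref{eq:mtree} are structurally Markov.} From now on
$k=m+1$ and $n\ge m+2$. Write $f_g$ for the double sum in \eqref{eq:mtree}. Let
$(A,B)$ be a decomposition of $\G\in\F$, with $D=A\cap B$, and let
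$C\subseteq A$ be a clique.

If $x\in A\setminus C$, then $\sigma_\G(C,x)$ is determined by $\G_A$, because
any excursion of a path into $B\setminus A$ can be cut short within the complete
set $D$.

Now let $x\in B\setminus A$ and $C\ne D$, so that $|C\cap D|\le m$. Let $K$ be
the component of $\G-C$ containing $x$. If $K$ avoids $D$, its boundary is
contained in $C\cap D$. If $K$ meets $D$, it contains $D\setminus C$ and its
boundary contains $C\cap D$. Since the boundary has $m$ elements, it equals
$C\cap D$ when $|C\cap D|=m$. When $|C\cap D|<m$, it equals $\sigma_\G(C,y)$ for
any $y\in D\setminus C$. In both cases it is determined by $\G_A$.

The same holds with $A$ and $B$ exchanged. So every term of $f_g$, including
those with $C=D$, depends on $\G_A$ alone or on $\G_B$ alone. Hence
$f_g\in\Lambda(\F)$.

\emph{Step 6: there are no other laws.} Let $S,S'$ be adjacent $m$-sets with
union $C$. Moving the vertices outside $C$ from $S$ to $S'$, one at a time, turns
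$\B_S$ into $\B_{S'}$. So the increments of any $f\in\Lambda(\F)$ satisfy
\begin{equation}\label{eq:sum}
\sum_{x\notin C}a_x(S,S')=\kappa(S')-\kappa(S)
\end{equation}
for some function $\kappa$ on $m$-sets, namely $\kappa(S)=f(\B_S)$.

Conversely, take any array $a$ satisfying \eqref{eq:coc} and \eqref{eq:sum}. By
\eqref{eq:coc} we can choose $g$ with $a_x(S,S')=g(x,C,S')-g(x,C,S)$. Put
$h(C,S)=\sum_{z\notin C}g(z,C,S)$. When $x$ is moved from $S$ to $S'$, Step~5
with $(A,B)=(V-x,C+x)$ shows which terms of $f_g$ change. They are the term
indexed by $(C,x)$, and the terms of the clique $S+x$, which is replaced by
$S'+x$. So $f_g$ has increments
\[
a_x(S,S')+h(S'+x,S')-h(S+x,S).
\]
By \eqref{eq:sum}, $\kappa(S)-h(C,S)$ is the same for all $m$-subsets $S$ of $C$.
Call it $\omega_C$, and put $\omega_S=\kappa(S)$. Then
$h(S+x,S)+\omega_{S+x}-\omega_S=0$, so $f_g+\omega\cdot t$ has increments exactly
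$a$. With Step~2, this proves that every structurally Markov law has the form
\eqref{eq:mtree}.

\emph{Step 7: dimensions.} By Steps 2 and 6, $d$ is the dimension of the space of
arrays satisfying \eqref{eq:coc} and \eqref{eq:sum}. The function $\kappa$,
modulo constants, contributes $\binom nm-1$. For each $(m+1)$-set $C$, each of
the $n-m-1$ vertices outside $C$ contributes $m$ parameters, and \eqref{eq:sum}
removes $m$ of these. This gives the formula for $d$.

Only the entries of $\omega$ at sets of size $m$ and $m+1$ enter
$\omega\cdot t$. By Step~2, $\omega\cdot t$ is constant if and only if
$\omega_{S+x}-\omega_S=\lambda_x$ for some numbers $\lambda_x$ and all $m$-sets
$S\not\ni x$. This means that $\omega_A=\lambda_0+\sum_{x\in A}\lambda_x$ on both
levels, for some constant $\lambda_0$, and such $\omega$ form a space of
dimension $n+1$. This gives the formula for $d_0$. Finally,
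\[
d-d_0=\{m(n-m-2)-1\}\binom n{m+1}+n
\]
is zero for $n=m+2$ and positive for $n\ge m+3$. For $n=m+1$ the family has one
member.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dsand}]
Write $N_\Lo(v)$ and $N_\Up(v)$ for neighbourhoods. Call $(A,v,P)$ \emph{allowed}
if $v\notin A$ and $N_\Lo(v)\cap A\subseteq P\subseteq N_\Up(v)\cap A$. An ordered
DAG represents a member of $\F$ exactly when all its triples $(\pr(v),v,\pa(v))$
are allowed, and each allowed triple occurs in such a DAG. If both triples on one
side of (D1) or (D2) are allowed, so are both on the other.

It follows from Theorem~\ref{thm:dmain} that $\Lambda(\F)$ consists of the
functions $f(\D)=\sum_v\psi_{\pr(v)}(v,\pa(v))$, where $\psi$ is a real function
on allowed triples satisfying the additive forms of (D1) and (D2). Indeed, the
weights of a law with support $\F$ are positive on allowed triples; conversely,
$e^\psi$ extended by zero is coherent.

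Call $(v,P)$ a \emph{state of $J$} if $v\in J$ and $(J-v,v,P)$ is allowed. It is
\emph{full} if $P=J-v$. Allowed triples remain allowed when $A$ and $P$ are
intersected with a subset of $A$. So there are unique functions $\theta_J$ on the
states of $J$ with
\[
\psi_A(v,P)=\sum_{I\subseteq A}\theta_{I+v}(v,P\cap I).
\]
Writing $v_J$ for the last vertex of $J$, we have
\begin{equation}\label{eq:theta}
f(\D)=\sum_{J\neq\varnothing}\theta_J\bigl(v_J,\pa(v_J)\cap J\bigr).
\end{equation}
The additive forms of (D1) and (D2) become
\begin{align*}
\sum_{I\subseteq A}\theta_{I+u+v}(v,Q\cap I)&=\sum_{I\subseteq A}\theta_{I+u+v}(u,P\cap I),\\
\sum_{I\subseteq A}\theta_{I+u+v}\bigl(v,(P\cap I)+u\bigr)&=\sum_{I\subseteq A}\theta_{I+u+v}\bigl(u,(P\cap I)+v\bigr).
\end{align*}
By induction on $|A|$, these hold if and only if they hold term by term. That is,
for distinct $u,v\in J$ and $P,Q\subseteq J\setminus\{u,v\}$, and whenever both
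arguments are states,
\[
\text{(a)}\ \ \theta_J(v,Q)=\theta_J(u,P),\qquad
\text{(b)}\ \ \theta_J(v,P+u)=\theta_J(u,P+v).
\]

We determine which states these conditions identify. All full states are
identified by (b), and neither condition links a full state to one that is not
full. If $(v,Q)$ is not full, choose $u\in J-v$ outside $Q$. Then $u$ and $v$ are
nonadjacent in $\Lo$, and (a) identifies both $(v,Q)$ and $(v,N_\Lo(v)\cap J)$
with $(u,N_\Lo(u)\cap J)$. The latter two states exist, are not full, and are
identified for every nonadjacent pair $u,v$ of $\Lo_J$. So the non-full states
belonging to one component of the complement of $\Lo_J$ are all identified, and
such states exist exactly when that component has at least two vertices.

Suppose instead that $u$ and $v$ lie in different components. They are adjacent
in $\Lo$, so (a) does not apply. Every other vertex of $J$ is adjacent in $\Lo$
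to $u$ or to $v$, so in (b) both states must be full. Hence the non-full states
fall into exactly $r_J$ classes, and the only constraint on $\theta_J$ is that it
be constant on each of these classes and on the full states.

Next, $f$ is constant only if every $\theta_J$ is constant. Otherwise, take $J$
minimal with $\theta_J$ nonconstant. Consider the ordered DAGs representing
members of $\F$ in which $J$ comes first, with a fixed ordering and fixed parent
sets for the other vertices. Every state of $J$ occurs among them, and only the
term of \eqref{eq:theta} indexed by $J$ varies. So $f$ is not constant.

Finally, $c_J$ is the function \eqref{eq:theta} for which $\theta_J$ is the
indicator of the full states and all other terms vanish. Therefore
$f\in\Lambda_0(\F)$ if and only if each $\theta_J$ is constant on the non-full
states, and the codimension of $\Lambda_0(\F)$ is $\sum_J\max(r_J-1,0)$. If
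$r_J\ge2$, two nonadjacent pairs from different components induce a $4$-cycle in
$\Lo$. Conversely, the vertex set $J$ of a chordless $4$-cycle has $r_J=2$.
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Bornn, L.} and \textsc{Caron, F.} (2011). Bayesian clustering in
decomposable graphs. \textit{Bayesian Anal.} \textbf{6} 829--846.

\textsc{Byrne, S.} and \textsc{Dawid, A. P.} (2015). Structural Markov graph laws
for Bayesian model uncertainty. \textit{Ann. Statist.} \textbf{43} 1647--1681.

\textsc{Chandgotia, N.} and \textsc{Meyerovitch, T.} (2016). Markov random
fields, Markov cocycles and the 3-colored chessboard. \textit{Israel J. Math.}
\textbf{215} 909--964.

\textsc{Chickering, D. M.} (1995). A transformational characterization of
equivalent Bayesian network structures. In \textit{Proc. 11th Conference on
Uncertainty in Artificial Intelligence} 87--98.

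\textsc{Dawid, A. P.} and \textsc{Lauritzen, S. L.} (1993). Hyper Markov laws in
the statistical analysis of decomposable graphical models. \textit{Ann. Statist.}
\textbf{21} 1272--1317.

\textsc{Dirac, G. A.} (1961). On rigid circuit graphs. \textit{Abh. Math. Sem.
Univ. Hamburg} \textbf{25} 71--76.

\textsc{Geiger, D., Meek, C.} and \textsc{Sturmfels, B.} (2006). On the toric
algebra of graphical models. \textit{Ann. Statist.} \textbf{34} 1463--1492.

\textsc{Green, P. J.} and \textsc{Thomas, A.} (2018). A structural Markov
property for decomposable graph laws that allows control of clique intersections.
\textit{Biometrika} \textbf{105} 19--29.

\textsc{Hemmecke, R., Lindner, S.} and \textsc{Studen\'y, M.} (2012).
Characteristic imsets for learning Bayesian network structure. \textit{Internat.
J. Approx. Reason.} \textbf{53} 1336--1349.

\textsc{Kangas, K., Niinim\"aki, T.} and \textsc{Koivisto, M.} (2014). Learning
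chordal Markov networks by dynamic programming. In \textit{Advances in Neural
Information Processing Systems} \textbf{27} 2357--2365.

\textsc{Kloks, T.} (1994). \textit{Treewidth: Computations and Approximations}.
Springer, Berlin.

\textsc{Lauritzen, S. L.} (1996). \textit{Graphical Models}. Clarendon Press,
Oxford.

\textsc{Meil\u{a}, M.} and \textsc{Jaakkola, T.} (2006). Tractable Bayesian
learning of tree belief networks. \textit{Stat. Comput.} \textbf{16} 77--92.

\textsc{Moussouris, J.} (1974). Gibbs and Markov random systems with constraints.
\textit{J. Stat. Phys.} \textbf{10} 11--33.

\endgroup
\end{document}
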